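\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\newcommand{\id}{\mathsf{id}}
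\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\monoto}{\rightarrowtail}
\newcommand{\Konig}{K\H{o}nig}

\title{K\H{o}nig's Lemma for Coalgebras of Accessible Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K\H{o}nig's lemma, well-founded coalgebra, recursive coalgebra, locally presentable category, initial algebra}

\begin{document}

\begin{abstract}
Urbat and Wi{\ss}mann proved \Konig's lemma for coalgebras of a finitary, intersection-preserving functor on a locally finitely presentable category with monic coproduct injections. We prove it for every $\lambda$-accessible functor that preserves monomorphisms, on every locally $\lambda$-presentable category, and show for each $\lambda$ that this last condition on the functor cannot be dropped. We then study a sharper form of the lemma, which asks that every well-founded coalgebra be a $\lambda$-filtered colimit of well-founded coalgebras with $\lambda$-presentable state space. For uncountable $\lambda$ this holds with no condition on the category or the accessible functor, and it holds for recursive coalgebras too. For $\lambda=\omega$ it holds for all finitary functors preserving monomorphisms if and only if every strong quotient of the initial object is finitely presentable. In particular, under the original hypotheses well-founded coalgebras always form a locally finitely presentable category. Finally, a strengthening of well-foundedness yields a \Konig's lemma and an initial algebra theorem for all $\lambda$ and all $\lambda$-accessible functors.
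\end{abstract}

\maketitle

\section{Introduction}

\Konig's lemma~\cite{konig} turns a condition on paths into a bound on size: if a finitely branching graph has no infinite path, then only finitely many nodes are reachable from any given node. Each ingredient of this statement has a coalgebraic reading. Finitely branching graphs are the coalgebras of a finitary functor, the absence of infinite paths is well-foundedness in the sense of Taylor~\cite{taylor}, and the reachable nodes form a subcoalgebra. Ad\'amek, Milius, and Moss~\cite[Prop.~9.2.19]{amm25} proved the lemma in these terms for all finitary set functors.

Urbat and Wi{\ss}mann~\cite{uw} took it beyond sets. For an endofunctor $H$ on a category $\C$, they show that every well-founded coalgebra is the directed join of its well-founded subcoalgebras with finitely generated state space, provided that
\begin{enumerate}
\item[(a)] $\C$ is locally finitely presentable and $H$ is finitary,
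\item[(b)] coproduct injections in $\C$ are monic, and
\item[(c)] $H$ preserves binary intersections.
\end{enumerate}
They deduce that the category $\Coalg_\wf(H)$ of well-founded coalgebras is locally presentable of some unspecified rank, and that it is locally finitely presentable if
\begin{enumerate}
\item[(d)] every finitely generated object of $\C$ is finitely presentable.
\end{enumerate}
Condition (a) excludes metric spaces, (b) excludes rings and Boolean algebras, and (d) excludes groups and monoids. The extension to arbitrary locally presentable categories is left open in~\cite[Rem.~2.4]{uw}. This paper is devoted to the question:
\[ \emph{Which of these hypotheses does \Konig's lemma really need?} \]
Let $\lambda$ be an infinite regular cardinal, $\C$ a locally $\lambda$-presentable category, and $H$ a $\lambda$-accessible endofunctor on $\C$. Our first answer (Theorem~\ref{thm:konig}) removes (b), weakens (c), and allows every $\lambda$ in (a).

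\medskip\noindent\textsf{\bfseries Coalgebraic \Konig's Lemma.} \emph{If $H$ preserves monomorphisms, then every well-founded coalgebra is the $\lambda$-directed join of its well-founded subcoalgebras with $\lambda$-generated state space.}

\medskip\noindent One would like to drop the remaining hypothesis as well, but the statement then becomes false for every $\lambda$, already for finitary functors on presheaf toposes (Examples~\ref{ex:all-lambda} and~\ref{ex:zset}). The obstruction is that the image of a coalgebra morphism need not be a subcoalgebra. This suggests approximating a coalgebra by arbitrary morphisms in place of monomorphisms, and asking in return for \emph{presentable} state spaces. We say that a class of coalgebras is \emph{$\lambda$-approximable} if each member is a $\lambda$-filtered colimit of members with $\lambda$-presentable state space. When $H$ preserves monomorphisms, $\lambda$-approximability of $\Coalg_\wf(H)$ implies the lemma above by taking images. Our main result (Theorems~\ref{thm:uncountable}, \ref{thm:finitary}, and~\ref{thm:strong}) concerns this sharper property.

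\medskip\noindent\textsf{\bfseries Presentable \Konig's Lemma.}
\emph{\begin{enumerate}
\item For $\lambda>\omega$, the classes of well-founded and of recursive coalgebras are always $\lambda$-approximable.
\item For $\lambda=\omega$, the class of well-founded coalgebras is $\omega$-approximable for all finitary $H$ preserving monomorphisms iff every strong quotient of the initial object of $\C$ is finitely presentable.
\item For every $\lambda$, the class of strongly well-founded coalgebras is always $\lambda$-approximable.
\end{enumerate}}

\smallskip\noindent Each $\lambda$-approximable class listed here is a locally $\lambda$-presentable category. Since (b) implies the condition in (2), hypothesis (d) is superfluous. For functors not preserving monomorphisms, well-foundedness in (1) is meant in Taylor's formulation by inductive subobjects (Remark~\ref{rem:definitions}). The notion in (3) is obtained from the usual one by admitting all cartesian morphisms, not just the monic ones. It also gives an unconditional initial algebra theorem, from which we recover the construction of the initial algebra from finitely presentable well-founded coalgebras~\cite[Thm.~5.4]{uw} under the exact condition on $\C$ that it requires (Theorem~\ref{thm:initial}).

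The proofs build on several earlier ideas. Coproduct extension comes from the theory of iterative algebras~\cite{amv06}. Its use for \Konig's lemma is due to Urbat and Wi{\ss}mann, and our Theorem~\ref{thm:konig} follows their strategy; the gain comes from a short proof, free of side conditions, that coproduct extension preserves well-foundedness. Theorem~\ref{thm:relative} is a relative version of their Fixed Point Theorem~\cite[Thm.~5.1]{uw}. For uncountable $\lambda$ we close off under $\omega$-chains, a technique going back to Ulmer (see Positselski~\cite{pos}) and applied to the category of all coalgebras by Ad\'amek and Porst~\cite{ap04}. Wi{\ss}mann and Milius~\cite{wm24} showed for all $\lambda$ that the initial algebra is a colimit of $\lambda$-presentable recursive coalgebras. Part (1) extends this to \emph{every} recursive coalgebra when $\lambda>\omega$; the extension fails for $\lambda=\omega$ by~\cite[Ex.~3.11]{uw}.

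\section{Preliminaries}

We fix terminology and state the results that we quote. The axiom of choice is used freely.

\subsection{Locally Presentable Categories}
Let $\lambda$ be an infinite regular cardinal. A functor is \emph{$\lambda$-accessible} if it preserves $\lambda$-filtered colimits. An object $X$ of $\C$ is \emph{$\lambda$-presentable} if $\C(X,-)$ is $\lambda$-accessible, and \emph{$\lambda$-generated} if $\C(X,-)$ preserves $\lambda$-directed colimits of monomorphisms. A cocomplete category is \emph{locally $\lambda$-presentable} if all its objects are $\lambda$-filtered colimits of objects from a set of $\lambda$-presentable ones. For $\lambda=\omega$ one says \emph{finitary}, \emph{finitely presentable}, and so on. The following facts are in~\cite[Ch.~1]{ar}.

\begin{lemma}\label{lem:lp}
Let $\C$ be locally $\lambda$-presentable.
\begin{enumerate}
\item $\C$ is complete and well-powered and has (strong epi, mono)-factorizations. It is locally $\mu$-presentable for every regular $\mu\geq\lambda$.
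\item The $\lambda$-presentable objects form an essentially small class closed under $\lambda$-small colimits and retracts. The $\lambda$-generated objects are closed under $\lambda$-small coproducts and strong quotients.
\item A morphism $f$ is invertible (monic) iff $\C(X,f)$ is bijective (injective) for all $\lambda$-presentable~$X$. It factorizes through a monomorphism $m$ iff $f\circ z$ does so for all $z$ with $\lambda$-presentable domain.
\item A $\lambda$-filtered colimit of monomorphisms in the arrow category is monic. In particular, the join of a $\lambda$-directed family of subobjects is its colimit.
\end{enumerate}
\end{lemma}

The initial object $0$ is \emph{simple} if every morphism $0\to X$ is monic. The category has \emph{smooth monomorphisms} if the colimit of every chain of subobjects of an object, the empty chain included, is again a subobject. By Lemma~\ref{lem:lp}(4), a locally finitely presentable category has smooth monomorphisms iff $0$ is simple. If coproduct injections are monic, then $0$ is simple.

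\subsection{Coalgebras and Algebras}
A \emph{coalgebra} for $H\colon\C\to\C$ is a pair $(C,c)$ with $c\colon C\to HC$, and a morphism $h\colon(C,c)\to(D,d)$ is a morphism of $\C$ with $d\circ h=Hh\circ c$. They form the category $\Coalg(H)$; dually, algebras $a\colon HA\to A$ form $\Alg(H)$. We omit the structure when it is clear. \emph{Subcoalgebras} and \emph{strong quotients} are coalgebra morphisms that are monic, respectively strongly epic, in~$\C$. If $H$ preserves monomorphisms, then a subobject carries at most one subcoalgebra, and every coalgebra morphism factorizes as a strong quotient followed by a subcoalgebra, its \emph{image}. A coalgebra is \emph{$\lambda$p-carried} (\emph{$\lambda$g-carried}) if its state space is $\lambda$-presentable ($\lambda$-generated). For $\lambda=\omega$ we write \emph{fp-carried} and \emph{fg-carried}.

\begin{lemma}\label{lem:coalg}
Let $H$ be a $\lambda$-accessible endofunctor on a locally $\lambda$-presentable category $\C$.
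\begin{enumerate}
\item Colimits in $\Coalg(H)$ are formed in $\C$, and $\lambda$p-carried coalgebras are $\lambda$-presentable objects of $\Coalg(H)$~\cite{ap04}.
\item If $\lambda>\omega$, then $\Coalg(H)$ is locally $\lambda$-presentable, and every coalgebra is the colimit of the $\lambda$-filtered diagram of all morphisms into it from $\lambda$p-carried coalgebras~\cite{ap04}.
\item $\Alg(H)$ is locally $\lambda$-presentable, and its forgetful functor is a $\lambda$-accessible right adjoint~\cite[Cor.~2.75 and the remark after it]{ar}.
\end{enumerate}
\end{lemma}
By (2), applied to a larger cardinal if necessary, a terminal coalgebra exists. Its structure is invertible by Lambek's lemma.

\subsection{Well-Founded and Recursive Coalgebras}
A subobject $m\colon S\monoto C$ is \emph{inductive} in a coalgebra $(C,c)$ if for all $x\colon X\to C$ and $t\colon X\to HS$,
\begin{equation}\label{eq:inductive}
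c\circ x=Hm\circ t \qquad\text{implies that $x$ factorizes through $m$.}
\end{equation}
Equivalently, the pullback of $Hm$ along $c$ factorizes through $m$. By Lemma~\ref{lem:lp}(3), it suffices to check~\eqref{eq:inductive} for $\lambda$-presentable $X$. A coalgebra is \emph{well-founded} if it has no proper inductive subobject. This is the formulation of Taylor~\cite[Def.~6.3.2]{taylor}, read for an arbitrary functor.

A coalgebra morphism $k\colon(K,\kappa)\to(C,c)$ is \emph{cartesian} if the following square is a pullback:
\begin{equation}\label{eq:cartesian}
\begin{tikzcd}
K \ar{r}{\kappa} \ar{d}[swap]{k} & HK \ar{d}{Hk}\\
C \ar{r}{c} & HC
\end{tikzcd}
\end{equation}

\begin{remark}\label{rem:definitions}
In~\cite{amms13,uw}, well-foundedness is defined as the absence of proper cartesian subcoalgebras. Cartesian subcoalgebras are inductive, so our condition implies that one. If $H$ preserves monomorphisms, the two are equivalent by the Knaster--Tarski theorem: inductive subobjects and cartesian subcoalgebras are the pre-fixed points and the fixed points of the monotone map $m\mapsto c^{-1}(Hm)$. Example~\ref{ex:cartesian} shows that the choice matters for other functors.
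\end{remark}

Let $\Sol(C,A)$ be the set of \emph{coalgebra-to-algebra morphisms} from a coalgebra $(C,c)$ to an algebra $(A,a)$, that is, of all $h\colon C\to A$ with $h=a\circ Hh\circ c$. The coalgebra is \emph{recursive} if $\Sol(C,A)$ is a singleton for every algebra. We write $\Coalg_\wf(H)$ and $\Coalg_\rec(H)$ for the two full subcategories. The functor $\Sol(-,A)$ turns colimits into limits, so recursive coalgebras are closed under colimits. The corresponding fact for well-founded coalgebras is known when $H$ preserves monomorphisms~\cite{amm20}; we include the proof since we need it in general.

\begin{lemma}\label{lem:wf}
Let $H$ be any endofunctor on a locally presentable category.
\begin{enumerate}
\item Preimages of inductive subobjects under coalgebra morphisms are inductive. Hence a coalgebra morphism with well-founded domain factorizes through every inductive subobject of its codomain.
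\item Well-founded coalgebras are closed under colimits and strong quotients.
\item Every coalgebra has a least inductive subobject.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h\colon(B,b)\to(C,c)$ be a morphism and $m$ inductive in $C$, and form the pullback $h\circ n=m\circ u$. If $b\circ x=Hn\circ t$, then $c\circ h\circ x=Hm\circ Hu\circ t$. So $h\circ x$ factorizes through $m$, and $x$ through $n$.

(2) By (1), all colimit injections, respectively the given strong epimorphism, factorize through any inductive subobject $m$. This makes $m$ invertible.

(3) Let $m$ be the intersection of all inductive subobjects $m_i$. If $c\circ x$ factorizes through $Hm$, then it factorizes through every $Hm_i$. So $x$ factorizes through every $m_i$, and thus through $m$.
\end{proof}

\section{\Konig's Lemma for Coalgebras}\label{sec:konig}

\begin{assumption}
From now on, $\C$ is a locally $\lambda$-presentable category and $H\colon\C\to\C$ is $\lambda$-accessible. Any further condition is stated where it is used.
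\end{assumption}

\begin{construction}[Coproduct Extension~\cite{amv06,uw}]
Given a coalgebra $(C,c)$ and a morphism $p\colon X\to HC$, the \emph{coproduct extension} is the coalgebra $(C+X,c_p)$ with $c_p=H\inl\circ[c,p]$.
\end{construction}

The injection $\inl$ is a coalgebra morphism. More generally, for every coalgebra $(D,d)$,
\begin{equation}\label{eq:ext}
[h,x]\colon(C+X,c_p)\to(D,d)\text{ is a morphism}\iff h\text{ is a morphism and } d\circ x=Hh\circ p.
\end{equation}
The next result is proved in~\cite[Prop.~3.6]{uw} under conditions (b) and (c) of the introduction. With inductive subobjects, neither is needed.

\begin{proposition}\label{prop:ext}
Every coproduct extension of a well-founded coalgebra is well-founded.
\end{proposition}

\begin{proof}
Let $(C,c)$ be well-founded and $m$ inductive in $(C+X,c_p)$. By Lemma~\ref{lem:wf}(1) we have $\inl=m\circ u$ for some $u$. Then $c_p\circ\id=Hm\circ(Hu\circ[c,p])$, so $\id$ factorizes through $m$ by~\eqref{eq:inductive}.
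\end{proof}

\begin{theorem}[Coalgebraic \Konig's Lemma]\label{thm:konig}
If $H$ preserves monomorphisms, then every well-founded coalgebra is the $\lambda$-directed join of its $\lambda$g-carried well-founded subcoalgebras.
\end{theorem}

\begin{proof}
Let $(C,c)$ be well-founded, and let $m_i\colon C_i\monoto C$ ($i\in I$) be its $\lambda$g-carried well-founded subcoalgebras. By Lemmas~\ref{lem:lp}(2) and~\ref{lem:wf}(2), the image of any morphism into $C$ from a $\lambda$g-carried well-founded coalgebra belongs to this family. Applying this to coproducts of fewer than $\lambda$ members shows that the family is $\lambda$-directed. Its join $m\colon M\monoto C$ is therefore a colimit, with injections $n_i\colon C_i\to M$.

It remains to show that $m$ is inductive. Let $c\circ x=Hm\circ t$, where the domain $X$ of $x$ and $t$ is $\lambda$-presentable. Since $H$ is $\lambda$-accessible, $t=Hn_i\circ p$ for some $i$ and $p\colon X\to HC_i$. Then $c\circ x=Hm_i\circ p$, so by~\eqref{eq:ext} the morphism $[m_i,x]$ is a coalgebra morphism from the extension of $C_i$ by $p$. This extension is $\lambda$g-carried, and it is well-founded by Proposition~\ref{prop:ext}. Hence the image of $[m_i,x]$ is some $m_j$, and $x$ factorizes through $m$.
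\end{proof}

We now show that the hypothesis on $H$ cannot be omitted. By Remark~\ref{rem:definitions}, the two coalgebras below are well-founded under either definition.

\begin{example}[Failure for Every $\lambda$]\label{ex:all-lambda}
Let $G$ be the free abelian group on generators $g_i$ ($i<\lambda$), and let $\C=\Set^\lambda\times\Set^G$. An object consists of a family $A=(A_i)_{i<\lambda}$ of sets and a $G$-set $B$. Put
\[ H(A,B)=(1,\,G/N_A),\qquad\text{where } N_A=\langle g_i\mid A_i\neq\emptyset\rangle, \]
and let $H$ send morphisms to the evident quotient maps. For a filtered colimit, $N_A$ is the directed union of the subgroups belonging to the stages, so $H$ is finitary.

The terminal object satisfies $H1=1$. Every morphism $HS\to 1$ is surjective in each component, so the coalgebra $(1,\id)$ is well-founded. If a subcoalgebra $(A,B)$ has $B\neq\emptyset$, then $G/N_A$ has a fixed point, so all $A_i$ are non-empty and $(A,B)=1$. This object is not $\lambda$-generated. Thus the join of all $\lambda$g-carried subcoalgebras has empty second component.
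\end{example}

For $\lambda=\omega$ there is a counterexample that satisfies (a), (b), and (d), and that also rules out approximation by filtered colimits.

\begin{example}[Failure for Sets with a Permutation]\label{ex:zset}
In the topos of $\Z$-sets, both the finitely generated and the finitely presentable objects are those with finitely many orbits. Let $p_0<p_1<\cdots$ be the primes. Put $d_n(X)=p_n$ if some element of $X$ is fixed by $p_{n+1}\in\Z$, and $d_n(X)=0$ otherwise. Define
\[ HX=\coprod_{n<\omega}\Z/d_n(X)\Z, \]
again with the evident quotient maps. An element of a filtered colimit that is fixed by $p$ comes from such an element at some stage, so $H$ is finitary. For $C=\coprod_n\Z/p_n\Z$ we have $HC=C$, and $Hm$ is surjective for every subobject $m$ of $C$. Hence $(C,\id)$ is well-founded.

Suppose that a coalgebra $P$ has an element fixed by $p_n$. Then so does $HP$, which forces $d_n(P)=p_n$. Thus $P$ has an element fixed by $p_{n+1}$, and inductively by every larger prime. Since $HP$, and hence $P$, has no element fixed by all of $\Z$, these elements lie in different orbits. So no fg-carried coalgebra has an element fixed by a prime. Consequently, $C$ has no non-empty fg-carried subcoalgebra, and it is not a filtered colimit of fp-carried coalgebras.
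\end{example}

\section{The Presentable \Konig's Lemma}\label{sec:presentable}

We turn to approximation by $\lambda$p-carried coalgebras. Classes of coalgebras are regarded as full subcategories of $\Coalg(H)$.

\begin{definition}
For a class $\W$ of coalgebras, let $\W_\lambda$ be the class of its $\lambda$p-carried members. We call $\W$ \emph{saturated} if it is closed under colimits and coproduct extensions, and \emph{$\lambda$-approximable} if every member is a $\lambda$-filtered colimit of members of $\W_\lambda$.
\end{definition}

The class $\Coalg_\wf(H)$ is saturated by Lemma~\ref{lem:wf} and Proposition~\ref{prop:ext}. So is $\Coalg_\rec(H)$, because the elements of $\Sol(C+X,A)$ are precisely the morphisms $[h,\,a\circ Hh\circ p]$ with $h\in\Sol(C,A)$; cf.~\cite[Prop.~5.7]{uw}.

\begin{remark}\label{rem:lp}
A saturated and $\lambda$-approximable class $\W$ is a locally $\lambda$-presentable category whose $\lambda$-presentable objects are precisely those of $\W_\lambda$. Indeed, $\W$ is cocomplete, the members of $\W_\lambda$ are $\lambda$-presentable by Lemma~\ref{lem:coalg}(1), and every $\lambda$-presentable object of $\W$ is a retract of one of them.
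\end{remark}

\subsection{A Relative Fixed Point Construction}

\begin{construction}[Canonical Morphism]
Let $\W$ be saturated and $(C,c)$ any coalgebra. The category $\W_\lambda/C$ of all coalgebra morphisms $h\colon P\to C$ with $P\in\W_\lambda$ is essentially small and has $\lambda$-small colimits, so it is $\lambda$-filtered. Let $(K,\kappa)$ be the colimit of the domains, with injections $h^\#\colon P\to K$. The \emph{canonical morphism} $k\colon(K,\kappa)\to(C,c)$ is defined by $k\circ h^\#=h$.
\end{construction}

\begin{theorem}[Relative Fixed Point Theorem]\label{thm:relative}
The canonical morphism $k$ is cartesian. If it is a split epimorphism in $\Coalg(H)$, then it is invertible.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lp}(3), the square~\eqref{eq:cartesian} is a pullback if, for every $\lambda$-presentable $X$, the map $z\mapsto(k\circ z,\kappa\circ z)$ is a bijection from $\C(X,K)$ to the set of pairs $(x,t)$ with $c\circ x=Hk\circ t$.

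\smallskip\noindent\emph{Surjectivity.} Given $(x,t)$, write $t=Hh^\#\circ p$ for some $h\colon(P,d)\to(C,c)$ in the diagram and some $p\colon X\to HP$. Then $c\circ x=Hh\circ p$. By~\eqref{eq:ext} and saturation, $g=[h,x]\colon(P+X,d_p)\to(C,c)$ is an object of the diagram, and $g^\#\circ\inl=h^\#$. For $z=g^\#\circ\inr$ we get $k\circ z=x$ and
\[ \kappa\circ z=Hg^\#\circ d_p\circ\inr=Hg^\#\circ H\inl\circ p=t. \]

\noindent\emph{Injectivity.} Let $z$ and $z'$ yield the same pair. Write $z=h^\#\circ f$ and $z'=h^\#\circ f'$ with $h\colon(P,d)\to(C,c)$ in the diagram. Then $h\circ f=h\circ f'$, and $Hh^\#$ merges $d\circ f$ and $d\circ f'$. As $H$ preserves the colimit, we may pass to a later stage and assume that $d\circ f=d\circ f'=:p$. By~\eqref{eq:ext}, both $[\id,f]$ and $[\id,f']$ are coalgebra morphisms $(P+X,d_p)\to(P,d)$. They have the same composite $g$ with $h$, so both are morphisms $g\to h$ of the diagram. Therefore $z=g^\#\circ\inr=z'$.

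\smallskip
For the second claim, let $u\colon B\to K$ be a coalgebra morphism with $B\in\W_\lambda$. By Lemma~\ref{lem:coalg}(1), $u=h^\#\circ v$ for some $h$ and some coalgebra morphism $v$. Hence $u=(h\circ v)^\#=(k\circ u)^\#$. If $s$ is a section of $k$, this gives $s\circ k\circ h^\#=(k\circ s\circ k\circ h^\#)^\#=h^\#$ for all $h$, so $s\circ k=\id$.
\end{proof}

\subsection{The Uncountable Case}

\begin{theorem}[Presentable \Konig's Lemma, $\lambda>\omega$]\label{thm:uncountable}
If $\lambda$ is uncountable, then $\Coalg_\wf(H)$ and $\Coalg_\rec(H)$ are $\lambda$-approximable, and hence locally $\lambda$-presentable.
\end{theorem}

\begin{proof}
Let $(C,c)$ belong to one of the two classes, and let $\mathcal D$ be the category of all coalgebra morphisms $h\colon P\to C$ with $P$ $\lambda$p-carried. By Lemma~\ref{lem:coalg}(2), $C$ is the colimit of this $\lambda$-filtered diagram. Since $\lambda>\omega$, the category $\mathcal D$ has colimits of $\omega$-chains, formed in $\C$. It suffices to show that every object of $\mathcal D$ has a morphism to an object whose domain is in the given class. Those objects then form a $\lambda$-filtered and cofinal full subcategory.

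\medskip\noindent\emph{Well-founded coalgebras.} For a coalgebra $P$, let $w_P\colon WP\monoto P$ be its least inductive subobject. By Lemma~\ref{lem:wf}(1), every coalgebra morphism $g\colon P\to Q$ restricts to a morphism $Wg\colon WP\to WQ$. Let $M$ be the colimit of the objects $WP$ over $\mathcal D$, with injections $e_h$. Let $m\colon M\to C$ be given by $m\circ e_h=h\circ w_P$. It is monic by Lemma~\ref{lem:lp}(4).

We claim that $m$ is inductive. Let $c\circ x=Hm\circ t$, where $x$ and $t$ have $\lambda$-presentable domain. For some $h\colon(P,d)\to(C,c)$ in $\mathcal D$ we have $x=h\circ x'$ and $t=He_h\circ t'$. The morphism $Hh$ merges $d\circ x'$ and $Hw_P\circ t'$, so after passing to a later stage we may assume that they are equal. Since $w_P$ is inductive, $x'$ factorizes through $w_P$. So $x$ factorizes through $m$, as claimed.

As $C$ is well-founded, $m$ is invertible, and the morphisms $h\circ w_P$ form a colimit cocone. Now let $h\colon P\to C$ be in $\mathcal D$. Since $P$ is $\lambda$-presentable, $h=h'\circ w_{P'}\circ y$ for some $h'\colon P'\to C$ in $\mathcal D$ and some $y\colon P\to WP'$. By filteredness we may assume that there is a morphism $g\colon h\to h'$ in $\mathcal D$. Then $h'$ merges $g$ and $w_{P'}\circ y$, so at a still later stage we have $g=w_{P'}\circ y$.

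Iterating this step yields a chain $P=P_0\to P_1\to\cdots$ in $\mathcal D$ in which $P_n\to P_{n+1}$ factorizes through $WP_{n+1}$. Let $P_\omega$ be its colimit. The injection $P_{n+1}\to P_\omega$ maps $WP_{n+1}$ into $WP_\omega$, so every colimit injection factorizes through $w_{P_\omega}$. Hence $w_{P_\omega}$ is invertible, and $P_\omega$ is well-founded.

\medskip\noindent\emph{Recursive coalgebras.} Let $F\dashv U\colon\Alg(H)\to\C$ be the adjunction of Lemma~\ref{lem:coalg}(3). For a coalgebra $(P,d)$, the functor $\Sol(P,-)$ is the equalizer of two natural endomorphisms of $\C(P,U-)\cong\Alg(H)(FP,-)$, namely the identity and $f\mapsto a\circ Hf\circ d$. By the Yoneda lemma, it is represented by the coequalizer $RP$ of two endomorphisms of $FP$. This defines a functor $R\colon\Coalg(H)\to\Alg(H)$ with the following properties:
\begin{enumerate}
\item $R$ preserves colimits, because each $\Sol(-,A)$ turns colimits into limits.
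\item If $P$ is $\lambda$p-carried, then $FP$, and hence $RP$, is $\lambda$-presentable.
\item $P$ is recursive iff $RP$ is an initial algebra.
\end{enumerate}
Thus $RC$ is initial, and it is the colimit of the algebras $RP$ over $\mathcal D$. Write $i_A\colon RC\to A$ for the unique morphism into an algebra $A$. For $h\colon P\to C$ in $\mathcal D$, the injection $Rh$ merges $\id_{RP}$ and $i_{RP}\circ Rh$. By (2), there is a morphism $g\colon h\to h'$ in $\mathcal D$ such that $Rg$ merges them too, that is, $Rg=i_{RP'}\circ Rh$.

Iterating yields a chain $g_n\colon h_n\to h_{n+1}$ in $\mathcal D$ with $h_0=h$ and $Rg_n=i_{RP_{n+1}}\circ Rh_n$. Let $P_\omega$ be its colimit. The morphisms $i_A\circ Rh_n$ form a cocone over the chain $(Rg_n)$ with vertex $A$. It is the only one, because any such cocone $(f_n)$ satisfies $f_n=f_{n+1}\circ Rg_n=i_A\circ Rh_n$. So $RP_\omega$ is initial by (1), and $P_\omega$ is recursive by (3).
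\end{proof}

\begin{corollary}\label{cor:countable}
For every finitary functor on a locally finitely presentable category, the categories of well-founded and of recursive coalgebras are locally $\omega_1$-presentable. Every object of either category is an $\omega_1$-filtered colimit of members with countably presentable state space.
\end{corollary}

In the last statement, ``countably'' cannot be improved to ``finitely'', by Example~\ref{ex:zset} for well-founded coalgebras and by~\cite[Ex.~3.11]{uw} for recursive ones. We also note that Theorem~\ref{thm:uncountable} depends on the use of inductive subobjects.

\begin{example}[Cartesian Subcoalgebras Do Not Suffice]\label{ex:cartesian}
Let $\C=\Set^{\omega_1}\times\Set^{\omega_1}$ and $\lambda=\omega_1$. For an object $(A,B)$, put $\supp A=\{i\mid A_i\neq\emptyset\}$, and call the object \emph{big} if $\supp A$ has order type greater than $\omega$. Let $H(A,B)=(A',B')$, where
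\[
A'_i=\begin{cases}1&\text{if $(A,B)$ is big or $i\in\supp A$,}\\ \emptyset&\text{otherwise,}\end{cases}
\qquad
B'_i=\begin{cases}1&\text{if $j\in\supp A$ for some $j\geq i$,}\\ 2&\text{otherwise.}\end{cases}
\]
Morphisms are sent to identities or to the unique maps into $1$. Both conditions have countable witnesses, so $H$ is $\omega_1$-accessible. A cartesian subcoalgebra $S=(A,B)$ of $(1,\id)$ satisfies $S\cong HS$. Then all $B_i'$ are singletons, so $\supp A$ is cofinal in $\omega_1$. Hence $S$ is big and $S=1$.

On the other hand, let $(A,B)$ be a big coalgebra with countable state space, and choose a cofinal subset $V\subseteq\supp A$ of order type at most $\omega$. Emptying all $A_i$ with $i\notin V$ leaves $B'$ unchanged and yields a proper cartesian subcoalgebra. Since $\omega_1$-filtered colimits of non-big objects are not big, the class of coalgebras without proper cartesian subcoalgebras is not $\omega_1$-approximable.
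\end{example}

\subsection{The Finitary Case}
For $\lambda=\omega$, colimits of $\omega$-chains no longer preserve presentability. We instead split the canonical morphism by well-founded recursion, in the manner of Taylor's General Recursion Theorem~\cite{taylor,amm20}. If $H$ preserves monomorphisms, we write $\bot_C\monoto C$ for the image of the coalgebra morphism $0\to C$.

\begin{lemma}\label{lem:lift}
Suppose that $H$ preserves monomorphisms and that colimits of non-empty chains of subobjects in $\C$ are subobjects. Let $k\colon(K,\kappa)\to(C,c)$ be cartesian and $(C,c)$ well-founded. If $\bot_C\monoto C$ factorizes through $k$ in $\Coalg(H)$, then $k$ is a split epimorphism in $\Coalg(H)$.
\end{lemma}

\begin{proof}
Consider pairs of a subcoalgebra $m\colon(S,\sigma)\monoto(C,c)$ and a coalgebra morphism $s\colon S\to K$ with $k\circ s=m$, ordered by extension. There is such a pair by hypothesis, and the colimit of a non-empty chain of pairs is an upper bound. By Zorn's lemma there is a maximal pair $(m,s)$.

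Form the pullback $c\circ m'=Hm\circ r$, where $m'\colon S'\monoto C$ and $r\colon S'\to HS$. Let $j\colon S\to S'$ be given by $m'\circ j=m$ and $r\circ j=\sigma$. Then $m'\colon(S',Hj\circ r)\monoto(C,c)$ is a subcoalgebra. Since $c\circ m'=Hk\circ Hs\circ r$ and $k$ is cartesian, there is $s'\colon S'\to K$ with
\[ k\circ s'=m'\qquad\text{and}\qquad\kappa\circ s'=Hs\circ r. \]
The morphisms $s'\circ j$ and $s$ have the same composites with $k$ and with $\kappa$, so they are equal. It follows that $\kappa\circ s'=Hs'\circ Hj\circ r$, so $(m',s')$ is a pair extending $(m,s)$. By maximality, $j$ is invertible. Thus $m$ is inductive, hence invertible, and $s\circ m^{-1}$ is a section of $k$.
\end{proof}

\begin{theorem}[Presentable \Konig's Lemma, $\lambda=\omega$]\label{thm:finitary}
For a locally finitely presentable category $\C$, the following are equivalent:
\begin{enumerate}
\item Every strong quotient of the initial object is finitely presentable.
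\item For every finitary endofunctor $H$ on $\C$ that preserves monomorphisms, every well-founded coalgebra is a filtered colimit of fp-carried well-founded coalgebras.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $C$ be well-founded, and let $k$ be its canonical morphism for the class $\W=\Coalg_\wf(H)$. As a strong quotient of $0$, the coalgebra $\bot_C$ is well-founded and fp-carried. So its inclusion $m$ is an object of $\W_\omega/C$, and $m=k\circ m^\#$. By Theorem~\ref{thm:relative}, $k$ is cartesian. By Lemmas~\ref{lem:lp}(4) and~\ref{lem:lift} it splits, and by Theorem~\ref{thm:relative} again it is invertible.

\medskip\noindent(2)$\Rightarrow$(1). Suppose that some strong quotient $Q$ of $0$ is not finitely presentable. Note that a quotient of $0$ has at most one morphism into any given object.

We construct a chain $0=Q_0\to Q_1\to\cdots$ of finitely presentable strong quotients of $0$, each with a morphism to $Q$. The morphism $Q_n\to Q$ is strongly epic and not invertible, hence not monic. So it merges two distinct morphisms $f,f'\colon X\to Q_n$ with $X$ finitely presentable. Let $Q_{n+1}$ be their coequalizer. There is no morphism $Q_{n+1}\to Q_n$, since its composite with $Q_n\to Q_{n+1}$ would be the identity and would merge $f$ and $f'$. Let $Q_\omega$ be the colimit of the chain, and put
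\[ \rho(X)=\sup\{\,n<\omega\mid\text{there is a morphism } Q_n\to X\,\}. \]
For $\alpha\leq\omega$ we have $\rho(Q_\alpha)=\alpha$, and there is a (necessarily unique) morphism $Q_\alpha\to X$ iff $\alpha\leq\rho(X)$. In particular, the colimit of any diagram of objects $Q_{\alpha_i}$ is $Q_{\sup\alpha_i}$. The function $\rho$ is non-decreasing along morphisms. It is constant along monomorphisms by diagonal fill-in, and it turns filtered colimits into suprema because each $Q_n$ is finitely presentable.

Let $\pi(0)=0$, $\pi(n+1)=n$, and $\pi(\omega)=\omega$. By the properties just listed, $HX=Q_{\pi(\rho(X))}$ defines a finitary functor that sends monomorphisms to isomorphisms. Taking $x=\id$ in~\eqref{eq:inductive} shows that all its coalgebras are well-founded, in particular $(Q_\omega,\id)$.

If $(P,d)$ is fp-carried, then $d$ factorizes through some $Q_n$ with $n<\omega$, so $\rho(P)$ is finite. The morphism $d$ also gives $\rho(P)\leq\pi(\rho(P))$, whence $\rho(P)=0$. Therefore every filtered colimit of fp-carried coalgebras has $\rho=0$, and $Q_\omega$ is not such a colimit.
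\end{proof}

The functor just constructed preserves all intersections, so assuming this in (2) would not change the theorem. Together with Remark~\ref{rem:lp}, we obtain the following strengthening of~\cite[Cor.~3.8 and~3.10]{uw}.

\begin{corollary}\label{cor:lfp}
Let $\C$ be locally finitely presentable with a simple initial object, for instance with monic coproduct injections. Let $H$ be finitary and preserve monomorphisms. Then $\Coalg_\wf(H)$ is locally finitely presentable, and its finitely presentable objects are precisely the fp-carried ones.
\end{corollary}

Without a condition on the initial object, the rank $\omega_1$ in Corollary~\ref{cor:countable} is optimal even for functors preserving intersections.

\begin{example}[Rank $\omega_1$ Is Attained]
Let $I$ be the set of non-negative rationals and $\C=I/\Set$. For an object $x\colon I\to X$, put $\rho(X)=\sup\{q\mid x(q)=x(0)\}\in[0,\infty]$. This function is non-decreasing along morphisms, is constant along monomorphisms, and turns filtered colimits into suprema. Let $I_r$ be the quotient of $I$ that identifies all points of $[0,r)$, so that $\rho(I_r)=r$. Then $HX=I_{\rho(X)}$ is finitary and sends monomorphisms to isomorphisms, so all coalgebras are well-founded.

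If a coalgebra $(X,c)$ has $\rho(X)=r>0$, then $c$ is a coalgebra morphism into $(I_r,\id)$, the directed colimit of the coalgebras $(I_s,\id)$ with $s<r$. There is no morphism $X\to I_s$ for $s<r$, so $(X,c)$ is not a finitely presentable object of $\Coalg_\wf(H)$. Hence all filtered colimits of finitely presentable objects have $\rho=0$, and $\Coalg_\wf(H)$ is not locally finitely presentable.
\end{example}

\subsection{Strongly Well-Founded Coalgebras}
For functors that preserve monomorphisms, well-foundedness says that every cartesian \emph{monomorphism} into the coalgebra splits. Removing this restriction gives a notion for which no side conditions are needed at any cardinal.

\begin{definition}
A coalgebra is \emph{strongly well-founded} if every cartesian morphism into it is a split epimorphism in $\Coalg(H)$.
\end{definition}

\begin{theorem}[Presentable \Konig's Lemma, Strong Version]\label{thm:strong}\leavevmode
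\begin{enumerate}
\item The strongly well-founded coalgebras form the least saturated class. In particular, they are well-founded and recursive.
\item This class is $\lambda$-approximable, and hence locally $\lambda$-presentable.
\item If $H$ preserves monomorphisms and $\C$ has smooth monomorphisms, then every well-founded coalgebra is strongly well-founded.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal O$ be the class of coalgebras $B$ such that, for every cartesian $k\colon(K,\kappa)\to(E,e)$, every coalgebra morphism $B\to E$ factorizes uniquely through $k$ in $\Coalg(H)$. Its members are strongly well-founded, and it is closed under colimits.

To see that $\mathcal O$ is closed under coproduct extensions, let $B\in\mathcal O$ and $p\colon X\to HB$, and let $[g,y]\colon B+X\to E$ be a coalgebra morphism. There is a unique coalgebra morphism $h$ with $k\circ h=g$. By~\eqref{eq:ext} we have $e\circ y=Hk\circ Hh\circ p$. Since $k$ is cartesian, there is a unique $x$ with $k\circ x=y$ and $\kappa\circ x=Hh\circ p$. By~\eqref{eq:ext} again, $[h,x]$ is the unique factorization of $[g,y]$. So $\mathcal O$ is saturated.

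Now let $C$ be strongly well-founded and $\W$ any saturated class. By Theorem~\ref{thm:relative}, the canonical morphism is cartesian, hence split, hence invertible. So $C$ is a $\lambda$-filtered colimit of members of $\W_\lambda$, and lies in $\W$. Taking $\W=\mathcal O$ shows that $\mathcal O$ is the class of strongly well-founded coalgebras. This proves (1) and (2). Part (3) follows from Lemma~\ref{lem:lift}, since smoothness gives $\bot_C=0$.
\end{proof}

The passage from subcoalgebras to filtered colimits remains necessary here. In Example~\ref{ex:all-lambda}, the domain of a cartesian morphism into $(1,\id)$ satisfies $K\cong HK$, which forces $K\cong1$. So that counterexample is even strongly well-founded.

\section{Applications}

We give one instance outside each of the conditions (b), (c) and (d), and one outside (a).

\subsection{Commutative Algebras}
Let $R$ be a non-zero commutative ring. In the category of commutative $R$-algebras, the coproduct injection of $R$ into its tensor product with the zero algebra is not monic. Nevertheless, Theorem~\ref{thm:konig} applies to every finitary functor that preserves injective homomorphisms, such as $X\mapsto X[t]$. The strong quotients of the initial object are the algebras $R/J$, and $R/J$ is finitely presentable iff the ideal $J$ is finitely generated. Theorem~\ref{thm:finitary} thus gives:

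\begin{corollary}
Well-founded coalgebras are filtered colimits of fp-carried well-founded ones, for all finitary monomorphism-preserving functors on commutative $R$-algebras, iff $R$ is Noetherian.
\end{corollary}

\subsection{Groups, Monoids, and Modules}
These categories have a zero object, which is simple. So Corollary~\ref{cor:lfp} applies, although finitely generated objects need not be finitely presentable. It covers, for example, the commutator subgroup functor $G\mapsto[G,G]$. This functor is finitary and preserves monomorphisms, but not intersections: in $S_4$, the subgroups $A_4$ and a dihedral group of order $8$ have abelian intersection, while their commutator subgroups meet non-trivially.

\subsection{Metric Transition Systems}
Complete metric spaces with distances at most $1$ and non-expansive maps form a locally $\omega_1$-presentable category. Its $\omega_1$-presentable and $\omega_1$-generated objects are the separable spaces. The Hausdorff functor of compact subsets preserves filtered colimits~\cite{ammu15}, and it preserves injective maps. Its coalgebras are compactly branching metric transition systems. Theorems~\ref{thm:konig} and~\ref{thm:uncountable} give:

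\begin{corollary}
Every state of a well-founded coalgebra for the Hausdorff functor lies in a separable well-founded subcoalgebra. These coalgebras form a locally $\omega_1$-presentable category.
\end{corollary}

\section{Initial Algebras}

Urbat and Wi{\ss}mann~\cite[Thm.~5.4]{uw} show under (a)--(c) that the initial algebra is the colimit of all fp-carried well-founded coalgebras. The preceding results extend this and delimit its scope.

\begin{theorem}[Initial Algebra Theorem]\label{thm:initial}\leavevmode
\begin{enumerate}
\item The initial algebra for $H$ is the colimit of all $\lambda$p-carried strongly well-founded coalgebras.
\item If $H$ preserves monomorphisms and $\C$ has smooth monomorphisms, it is the colimit of all $\lambda$p-carried well-founded coalgebras.
\item For $\lambda=\omega$, the conclusion of (2) holds for all finitary endofunctors on $\C$ that preserve monomorphisms iff the initial object of $\C$ is simple.
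\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Theorem~\ref{thm:relative} to the class $\W$ of strongly well-founded coalgebras and to the terminal coalgebra. Then $(K,\kappa)$ is the colimit of $\W_\lambda$. The structure $\kappa$ is a pullback of an isomorphism and hence invertible. By Theorem~\ref{thm:strong}(1), $(K,\kappa)$ is recursive, which says that the algebra $(K,\kappa^{-1})$ is initial.

(2) This follows from (1) and Theorem~\ref{thm:strong}(3).

(3) If $0$ is simple, then (2) applies. For the converse we generalize the example of rings in~\cite[Ex.~2.39]{amms13}. If $0$ is not simple, then some morphism $0\to Y$ merges two distinct morphisms $X\to0$ with $X$ finitely presentable. As in the proof of Theorem~\ref{thm:finitary}, their coequalizer $Q$ is a finitely presentable strong quotient of $0$ with no morphism to $0$. For the identity functor, $(Q,\id)$ is an fp-carried well-founded coalgebra, while the initial algebra is carried by $0$. So the initial algebra is not the colimit in question.
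\end{proof}

Unlike \Konig's lemma, the construction from well-founded coalgebras does not extend to uncountable $\lambda$ under conditions (b) and (c) alone.

\begin{example}[Smoothness Cannot Be Omitted]
Let $\C$ be the category of many-sorted algebras with sorts $X_n$ ($n<\omega$) and $Y$, and with two operations $f,g\colon\prod_nX_n\to Y$. It is locally $\omega_1$-presentable. Coproducts are disjoint unions with freely added elements of sort $Y$, so their injections are monic. Define
\[ H\big((X_0,X_1,\dots),Y\big)=\big((1,X_0,X_1,\dots),Y\big), \]
with the operations transported along $1\times\prod_nX_n\cong\prod_nX_n$. This functor preserves limits and $\omega_1$-filtered colimits.

The terminal object $1\cong H1$ is $\omega_1$-presentable. In an inductive subobject of it, all sorts $X_n$ are inhabited by induction on $n$, and hence so is $Y$. Thus $1$ is a well-founded coalgebra, and it is the colimit of all $\omega_1$p-carried well-founded coalgebras. Now let $A$ have $X_n=1$ for all $n$ and $Y=\{0,1\}$, with $f=0$ and $g=1$. Then $HA\cong A$ is an algebra, but there is no morphism $1\to A$. So $1$ is neither recursive nor an initial algebra.
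\end{example}

\section{Conclusion and Future Work}

\Konig's lemma in terms of subcoalgebras holds over every locally presentable category once the functor preserves monomorphisms, and it fails at every cardinal without that condition. Its presentable form is unconditional at uncountable cardinals. At $\omega$, for functors preserving monomorphisms, it is governed by the strong quotients of the initial object. For strongly well-founded coalgebras, both the presentable form and the construction of the initial algebra hold for all accessible functors.

Two questions remain. Over sets, \Konig's lemma holds for all finitary functors~\cite{amm25}, whereas over $\Z$-sets it does not, and we do not know which locally finitely presentable categories behave like sets in this respect. Moreover, Theorems~\ref{thm:uncountable} and~\ref{thm:finitary} are proved here using choice. It would be interesting to find constructive proofs suitable for a formalization along the lines of~\cite{uw,wm24}.

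\end{document}
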